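\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Edge-disjoint maximal matchings in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching in a graph is maximal if the vertices that it leaves uncovered form an independent set. In 1977, Payan conjectured that every $d$-regular graph contains $d$ pairwise edge-disjoint maximal matchings. This holds for graphs with a $1$-factorization, but the best general lower bound was about $d/3$. We prove the conjecture asymptotically: every $d$-regular graph contains $d-O(d^{6/7}\log^2 d)$ pairwise edge-disjoint maximal matchings. No assumption is made on the order, connectivity or expansion of the graph.
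\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{$1$-factorization} of a $d$-regular graph is a partition of its edges into $d$ perfect matchings. Many regular graphs have no $1$-factorization, or even no perfect matching. Vizing's theorem \cite{Vizing} provides one substitute: the edges can always be partitioned into $d+1$ matchings. However, it says nothing about which vertices a given matching fails to cover.

Another substitute is obtained by keeping the number of matchings and weakening the requirement that they be perfect. A matching in $G$ is \emph{maximal} if no edge of $G$ can be added to it, that is, if its uncovered vertices form an independent set in $G$. Payan \cite{Payan} (see also \cite{FV}) proposed the following conjecture and proved it for cubic graphs.

\begin{conjecture}[Payan, 1977]\label{conj}
Every $d$-regular graph contains $d$ pairwise edge-disjoint maximal matchings.
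\end{conjecture}

The number $d$ cannot be increased, since every maximal matching of $K_{d,d}$ is perfect. Note that the matchings cannot be found greedily. Each of them must be maximal in the \emph{original} graph, so two of its uncovered vertices may not be adjacent even if the edge between them is used by another matching.

\subsection{Payan's conjecture holds asymptotically}

Conjecture~\ref{conj} is immediate for graphs with a $1$-factorization. These include regular bipartite graphs, large regular graphs of even order $n$ and degree at least $n/2$ \cite{CKLOT}, and good spectral expanders of even order and large degree \cite{FJ}. It also holds for graphs with a total coloring in $d+1$ colors, because the edges of each color then form a maximal matching. Chen, Folz and Shan \cite{CFS} recently proved that $d+2$ colors suffice for a total coloring when $d$ is large. In such a coloring, though, every vertex misses one further color, and adjacent vertices may miss the same one.

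For arbitrary regular graphs, the best bound that we know of is due to Zhu, Su and Liu \cite{ZSL}. They found $1+\lfloor (d+1)/3\rfloor$ edge-disjoint maximal matchings for every $d\geq 6$, and $1+\lfloor 2(d+1)/5\rfloor$ when the graph is triangle-free. Our main result replaces the constant $1/3$ by the optimal constant $1$.

\begin{theorem}\label{main}
There exists $d_0$ such that, for all $d\geq d_0$, every $d$-regular graph contains at least
$$d-5d^{6/7}\log^2 d$$
pairwise edge-disjoint maximal matchings.
\end{theorem}

\begin{remark}
Theorem~\ref{main} settles the asymptotic form of Conjecture~\ref{conj}; we do not prove the exact statement. Also, the matchings of \cite{ZSL} have the additional property that no vertex is missed by two of them, which we do not obtain.
\end{remark}

\subsection{Outline of the proof}

We set aside a sparse random subgraph $R$, the \emph{reservoir}, and apply Vizing's theorem to almost all of the remaining edges. Each color class is then repaired using edges of $R$. Completing matchings inside a reserved subgraph, found with the Local Lemma, is a technique used by Ferber and Jain \cite{FJ} for expanders. In an arbitrary regular graph some vertices will stay uncovered, and we have to control where they lie.

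By the Gallai--Edmonds theorem, vertices stay uncovered only because of families of odd components with few neighbors. We choose $R$ so that it is nowhere much denser than expected (Lemma~\ref{reservoir}). Consequently, if the reservoir edges at such a family are confined to the components and their few neighbors, then so are almost all of the relevant edges of $G$. Few edges of $G$ are left to join different components, and a theorem of Haxell lets us choose the uncovered vertices to be pairwise nonadjacent (Proposition~\ref{completion}). The idea of selecting uncovered vertices and matched components together, as one independent transversal, is taken from Zhu, Su and Liu \cite{ZSL}.

It remains to share a reservoir of degree $o(d)$ among almost $d$ colors. We first recolor so that the vertices missing any one color are well spread (Lemma~\ref{spread}). We then allow each color class to change only on a sparse random set of vertices. Most edges of $R$ inside one of these sets lie inside no other, which gives every color a private part of the reservoir (Proposition~\ref{existence}).

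\section{Tools and auxiliary results}

Throughout, $G=(V,E)$ is a $d$-regular graph, $d$ is larger than a suitable absolute constant, and logarithms are natural. We write $a=b\pm c$ for $|a-b|\leq c$. For a graph $F$ and vertex sets $S,T$, not necessarily disjoint, $e_F(S,T)$ is the number of ordered pairs $(x,y)\in S\times T$ with $xy\in E(F)$. We fix the parameters
$$L=\log d,\qquad \eps=d^{-1/7},\qquad \rho=d^{-4/7},\qquad p=\eps L^2,\qquad D=pd,\qquad r=\rho D.$$
They satisfy
\begin{equation}\label{parameters}
D=d^{6/7}L^2,\qquad \rho^2d=\eps,\qquad \eps^2r=L^2,\qquad r/p=\rho d,\qquad \eps\rho d=\eps^{-2}=r/L^2.
\end{equation}

\subsection{Probabilistic tools}

We use two standard forms of the Chernoff--Hoeffding bounds (see, e.g., \cite{AS,JLR}).

\begin{lemma}\label{chernoff}
\begin{enumerate}
\item[(i)] Let $X$ be a sum of independent random variables with values in $[0,2]$. If $\E X\leq \mu$ and $0<t\leq\mu$, then
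$\Pr[|X-\E X|\geq t]\leq 2\exp(-t^2/(6\mu))$.
\item[(ii)] Let $\xi_i$ be independent uniform signs. If $\sum_i a_i^2\leq s$ and $s,t>0$, then
$\Pr[|\sum_i a_i\xi_i|\geq t]\leq 2\exp(-t^2/(2s))$.
\end{enumerate}
\end{lemma}

Since $|V|$ is not bounded in terms of $d$, union bounds are not available. We use the following form of the Lov\'asz Local Lemma instead.

\begin{lemma}\label{LLL}
Consider finitely many events determined by independent random variables, where each event is assigned a positive integer, called its \emph{size}. Suppose that for every $t\geq1$,
\begin{itemize}
\item each event of size $t$ has probability at most $d^{-20t}$ and depends on at most $td^4$ variables;
\item each variable is involved in at most $d^{10t}$ events of size $t$.
\end{itemize}
Then, with positive probability, none of the events occurs.
\end{lemma}

\begin{proof}
Give an event $\mathcal B$ of size $t$ the weight $x_{\mathcal B}=2^td^{-20t}$. The events involving any one variable have total weight at most $\sum_{t\geq1}(2d^{-10})^t\leq d^{-9}$. Taking the product over the events $\mathcal B'$ that share a variable with $\mathcal B$, we get
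$$x_{\mathcal B}\prod_{\mathcal B'}(1-x_{\mathcal B'})\geq 2^td^{-20t}\exp(-2td^{-5})\geq d^{-20t}\geq\Pr[\mathcal B].$$
Hence the asymmetric Local Lemma \cite[Lemma 5.1.1]{AS} applies.
\end{proof}

\subsection{Matchings and subgraphs with prescribed degrees}

We need Vizing's theorem \cite{Vizing}, which states that every graph $H$ has a proper edge coloring with $\Delta(H)+1$ colors. We also need the next two results, both of which can be found in \cite{LP}. A graph $K$ is \emph{factor-critical} if $K-x$ has a perfect matching for every vertex $x$.

\begin{theorem}[Gallai--Edmonds]\label{GE}
Every graph $H$ has a vertex set $B$ such that every even component of $H-B$ has a perfect matching, every odd component of $H-B$ is factor-critical, and the vertices of $B$ can be matched into distinct odd components of $H-B$.
\end{theorem}

\begin{theorem}[Mendelsohn--Dulmage]\label{MD}
Let $S$ and $T$ be subsets of opposite sides of a bipartite graph. If some matching covers $S$ and some matching covers $T$, then some matching covers $S\cup T$.
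\end{theorem}

The following rounding lemma is well known.

\begin{lemma}\label{rounding}
For every graph $H$ and every $z\colon E(H)\to[0,1]$, there is a spanning subgraph $Q\subseteq H$ with $d_Q(v)=\sum_{e\ni v}z(e)\pm2$ for all $v$.
\end{lemma}

\begin{proof}
Orient $H$ arbitrarily, and split each vertex into one copy carrying its outgoing edges and one carrying its incoming edges. The resulting graph is bipartite, so its incidence matrix is totally unimodular. We can therefore round $z$ to a $0/1$-valued function so that the sum at each copy changes by less than $1$.
\end{proof}

\subsection{Independent transversals}

A vertex set $Z$ \emph{totally dominates} a graph if every vertex, including those in $Z$, has a neighbor in $Z$. We use Haxell's theorem \cite{Haxell} in the following form (see also \cite{ABZ}).

\begin{theorem}[Haxell]\label{haxell}
Let $\Gamma$ be a graph whose vertex set is partitioned into sets $V_1,\dots,V_n$. Suppose that for every nonempty $I\subseteq[n]$, the graph $\Gamma[\bigcup_{i\in I}V_i]$ has no totally dominating set of size at most $2|I|-2$. Then $\Gamma$ has an independent set containing exactly one vertex of each $V_i$.
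\end{theorem}

\section{A random reservoir}

In this section we choose the reservoir $R$ and the graph $J$ to which Vizing's theorem will be applied. Each vertex should miss only a bounded number of colors, so the degrees of $J$ must be equal up to an additive constant.

\begin{lemma}\label{reservoir}
There are edge-disjoint spanning subgraphs $R,J\subseteq G$ with the following properties.
\begin{enumerate}
\item[(R1)] For all $v\in V$, we have $d_R(v)=D\pm L\sqrt D$ and $d_J(v)=d-2D\pm4$.
\item[(R2)] For all $S,T\subseteq V$, we have $e_R(S,T)\leq(1+\eps)p\,e_G(S,T)+\eps r|S\cup T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each edge of $G$ in $R$ independently with probability $p$. Let $G'=G-E(R)$, and define
$$f(v)=d_R(v)-D,\qquad \sigma(v)=\sum_{u\in N_{G'}(v)}f(u).$$
Let $\mathcal B_v$ be the event that $|f(v)|>L\sqrt D$ or $|\sigma(v)|>d$, and give it size $1$. By Lemma~\ref{chernoff}(i), the first inequality holds with probability at most $2\exp(-L^2/6)$. For the second, condition on the edges at $v$, which determines $U=N_{G'}(v)$. Then $\sum_{u\in U}d_R(u)$ is a sum of independent variables with values in $[0,2]$. Its mean $|U|(d-1)p$ is at most $dD$ and differs from $|U|D$ by at most $D\leq d/2$. Hence $\Pr[|\sigma(v)|>d]\leq2\exp(-d/(24D))$, and so $\Pr[\mathcal B_v]\leq d^{-20}$.

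Both sides of (R2) are additive over the components of $G[S\cup T]$, so it suffices to ensure (R2) when this graph is connected. For each such pair, let $\mathcal B_{S,T}$ be the event that (R2) fails, and give it size $t=|S\cup T|$. The variable $X=e_R(S,T)$ is a sum of independent variables with values in $[0,2]$, and has mean $\mu=p\,e_G(S,T)$. By convexity,
$$\E\exp(\eps X/2)\leq\exp\big(\mu(e^{\eps}-1)/2\big)\leq\exp\big(\eps(1+\eps)\mu/2\big).$$
Markov's inequality now gives
$$\Pr[\mathcal B_{S,T}]\leq\exp(-\eps^2rt/2)=\exp(-L^2t/2)\leq d^{-20t}.$$

The event $\mathcal B_v$ depends only on the edges with an end in $N_G(v)\cup\{v\}$, and each edge is involved in at most $2(d+1)$ such events. The event $\mathcal B_{S,T}$ depends only on the at most $td$ edges inside $S\cup T$. By walking around a spanning tree, we see that a given vertex lies in at most $d^{2t}$ connected sets of size $t$. Each such set arises from at most $3^t$ pairs $(S,T)$. Thus Lemma~\ref{LLL} applies, and we fix an $R$ for which none of the events occurs.

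To construct $J$, put
$$a=\frac{D}{d-D},\qquad b=\frac{1-a}{d-D},\qquad z(uv)=a-b\big(f(u)+f(v)\big)\quad\text{for }uv\in E(G').$$
Here $0<b\leq1/d$ and $2bL\sqrt D\leq a\leq 1/2$, so $z$ takes values in $[0,1]$. For every vertex $v$,
\begin{align*}
\sum_{u\in N_{G'}(v)}z(uv)&=\big(d-D-f(v)\big)\big(a-bf(v)\big)-b\sigma(v)\\
&=D-f(v)+bf(v)^2-b\sigma(v)\\
&=D-f(v)\pm2.
\end{align*}
By Lemma~\ref{rounding}, some $Q\subseteq G'$ has $d_Q(v)=D-f(v)\pm4$ for all $v$. Since $d_{G'}(v)=d-D-f(v)$, the graph $J=G'-E(Q)$ satisfies (R1).
\end{proof}

We fix $R$ and $J$ for the rest of the proof.

\section{Completion}

The following definition collects the properties needed to repair one color class.

\begin{definition}
Let $A\subseteq V$, let $M$ be a matching in $G[A]$, and let $F$ be a spanning subgraph of $R[A]$. The triple $(A,M,F)$ is \emph{good} if every $x\in A$ has
\begin{enumerate}
\item[(G1)] at most $(1+2\eps)\rho d$ neighbors in $G[A]$;
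\item[(G2)] at least $(1-10\eps)r$ neighbors in $F$;
\item[(G3)] at most $400L$ neighbors in $F$ that are not covered by $M$.
\end{enumerate}
\end{definition}

The point of the next proposition is that it gives independence in $G$, although it uses only a small fraction of the edges of $G[A]$.

\begin{proposition}\label{completion}
If $(A,M,F)$ is good, then there is a matching $N\subseteq M\cup E(F)$ such that $A\setminus V(N)$ is independent in $G$.
\end{proposition}

\begin{proof}
Let $H$ be the graph on $A$ with edge set $M\cup E(F)$. Take $B$ as in Theorem~\ref{GE}, and let $\mathcal K$ be the family of odd components of $H-B$, which we identify with their vertex sets. Put $\lambda=32\eps\rho d$. Call a vertex of $K\in\mathcal K$ \emph{light} if it has at most $\lambda$ neighbors in $G$ that lie in members of $\mathcal K$ other than $K$.

Consider a nonempty $\mathcal I\subseteq\mathcal K$. Let $X$ be the union of its members, let $X^*$ be the set of light vertices in $X$, and let $Y$ be the set of vertices of $B$ with an $H$-neighbor in $X$. We claim that
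\begin{equation}\label{hall}
|Y|+\frac{|X^*|}{2\lambda}\geq|\mathcal I|.
\end{equation}
We may assume that $|Y|<|\mathcal I|$, and hence $|Y|<|X|$.

First we bound $|\mathcal I|-|Y|$. Every edge of $H$ leaving a member of $\mathcal I$ ends in $Y$, and these members have odd order. So $M$ leaves at least $|\mathcal I|-|Y|$ vertices of $X$ uncovered. By (G2), each of these vertices has at least $r/2$ neighbors in $F$, all of them in $X\cup Y$. By (G3), each vertex of $X\cup Y$ is counted in this way at most $400L$ times. Therefore
\begin{equation}\label{deficiency}
|\mathcal I|-|Y|\leq\frac{800L|X\cup Y|}{r}\leq\frac{1600L|X|}{r}.
\end{equation}

Next we show that at least half of $X$ is light. For a graph $W$, write
$$w(W)=e_W(X,Y)+\sum_{K\in\mathcal I}e_W(K,K).$$
By (G2), we have $w(R)\geq w(F)=\sum_{x\in X}d_F(x)\geq(1-10\eps)r|X|$. On the other hand, applying (R2) to each term gives
$$w(R)\leq(1+\eps)p\,w(G)+\eps r\big(|X\cup Y|+|X|\big)\leq(1+\eps)p\,w(G)+3\eps r|X|.$$
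Since $r/p=\rho d$, it follows that $w(G)\geq(1-14\eps)\rho d|X|$. Together with (G1), this yields
$$e_G(X,A)-w(G)\leq16\eps\rho d|X|=\lambda|X|/2.$$
Every vertex of $X\setminus X^*$ contributes more than $\lambda$ to the left-hand side, so $|X^*|\geq|X|/2$. By \eqref{parameters}, and because $d$ is large,
$$\frac{|X^*|}{2\lambda}\geq\frac{|X|}{128\eps\rho d}=\frac{L^2|X|}{128r}\geq\frac{1600L|X|}{r}.$$
In view of \eqref{deficiency}, this proves \eqref{hall}.

We now define an auxiliary graph $\Gamma$ with one part $V_K$ for each $K\in\mathcal K$. The part $V_K$ consists of the light vertices of $K$, together with a pair $(K,b)$ for every $b\in B$ that has an $H$-neighbor in $K$. Two light vertices in different parts are adjacent in $\Gamma$ if they are adjacent in $G$. Two distinct pairs are adjacent if they have the same second coordinate. There are no other edges.

Let $\mathcal I$, $X^*$ and $Y$ be as above, and suppose that $Z$ totally dominates $\Gamma[\bigcup_{K\in\mathcal I}V_K]$. For each $b\in Y$, the set $Z$ contains a pair with second coordinate $b$. It must then contain a second such pair to dominate the first. Moreover, light vertices have degree at most $\lambda$ in $\Gamma$, so $Z$ contains at least $|X^*|/\lambda$ of them. Thus
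$$|Z|\geq2|Y|+|X^*|/\lambda\geq2|\mathcal I|$$
by \eqref{hall}. By Theorem~\ref{haxell}, there is an independent set of $\Gamma$ containing one representative of each $V_K$.

Consider the bipartite graph between $\mathcal K$ and $B$ whose edges are the pairs $(K,b)$ above. The representatives that are pairs form a matching in this graph, and Theorem~\ref{GE} provides a matching that covers $B$. By Theorem~\ref{MD}, a single matching covers both $B$ and all the components represented by pairs.

For each edge $(K,b)$ of this matching, put in $N$ an edge $xb$ of $H$ with $x\in K$, and a perfect matching of $H[K]-x$. Every other $K\in\mathcal K$ is represented by a light vertex $x_K$, and we put in $N$ a perfect matching of $H[K]-x_K$. Finally, add a perfect matching of each even component of $H-B$. The only vertices of $A$ not covered by $N$ are the vertices $x_K$. They lie in different parts and are independent in $\Gamma$, so they are independent in $G$.
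\end{proof}

\section{Finding good triples for almost all colors}

In this section we show that almost all color classes of a suitable coloring of $J$ can be given disjoint parts of the reservoir.

\begin{proposition}\label{existence}
There are a set $C$ with $|C|\geq d-5D$, pairwise edge-disjoint matchings $(M_\alpha)_{\alpha\in C}$ in $J$, and good triples $(A_\alpha,M'_\alpha,F_\alpha)_{\alpha\in C}$ such that
\begin{enumerate}
\item[(i)] $M'_\alpha\subseteq M_\alpha$, and $M_\alpha\setminus M'_\alpha$ covers exactly $V\setminus A_\alpha$;
\item[(ii)] the graphs $F_\alpha$ are pairwise edge-disjoint.
\end{enumerate}
\end{proposition}

The matchings $M_\alpha$ come from the following lemma. A vertex \emph{misses} a color if none of its edges has that color.

\begin{lemma}\label{spread}
There are a proper edge coloring of $J$ and a set $C$ of colors, with $d-5D\leq|C|\leq d$, such that every vertex misses at most $9$ colors and, for all $x\in V$ and $\alpha\in C$,
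\begin{enumerate}
\item[(S1)] at most $400L$ vertices of $N_R(x)$ miss $\alpha$;
\item[(S2)] at most $1/\eps$ vertices of $N_G(x)$ miss $\alpha$.
\end{enumerate}
\end{lemma}

We first deduce the proposition, and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{existence}]
Take the coloring from Lemma~\ref{spread}, and let $M_\alpha$ be the class of color $\alpha\in C$. Declare each edge with a color in $C$ to be \emph{open} independently with probability $\rho$. Let $M'_\alpha$ be the set of open edges of $M_\alpha$. Let $A_\alpha$ consist of the ends of these edges and the vertices that miss $\alpha$. Let $F_\alpha$ be the graph on $A_\alpha$ formed by those edges of $R[A_\alpha]$ that belong to no $R[A_\beta]$ with $\beta\in C\setminus\{\alpha\}$.

Properties (i) and (ii) hold by construction, and (G3) follows from (S1). For $x\in V$ and $\alpha\in C$, let $\mathcal B_{x,\alpha}$ be the event that $x\in A_\alpha$ and that (G1) or (G2) fails at $x$ for the triple $(A_\alpha,M'_\alpha,F_\alpha)$.

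The number of vertices of $N_G(x)$ on an open edge of color $\alpha$ is a sum of independent variables with values in $[0,2]$, and its mean is at most $\rho d$. It exceeds $(1+\eps)\rho d$ with probability at most $2\exp(-\eps^2\rho d/6)=2\exp(-d^{1/7}/6)$. If it does not, then (G1) holds at $x$, by (S2) and the inequality $1/\eps\leq\eps\rho d$.

For (G2), we reveal the open edges in three steps, using Lemma~\ref{chernoff}(i) in each.

\emph{Step 1.} Reveal the edges of $J$ at $x$. This determines
$$C_x=\{\beta\in C\setminus\{\alpha\}:x\in A_\beta\}.$$
Since $x$ misses at most $9$ colors, we have $|C_x|\leq2\rho d$ except with probability at most $2\exp(-\rho d/24)$. Assume that this bound holds, and let $T$ be the set of vertices of $N_R(x)$ that miss no color of $C_x\cup\{\alpha\}$. By (R1) and (S1),
$$\big||T|-D\big|\leq L\sqrt D+400L(2\rho d+1)\leq\eps D.$$
As $G$ is simple and $R$ and $J$ are edge-disjoint, no edge of $J$ at a vertex of $T$ has been revealed.

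\emph{Step 2.} Reveal the remaining edges of color $\alpha$, and let $S$ be the set of vertices of $T$ whose edge of color $\alpha$ is open. Then $|S|$ is a sum of independent variables with values in $[0,2]$, and has mean $(1\pm\eps)r$. So $(1-2\eps)r\leq|S|\leq2r$, except with probability at most $2\exp(-\eps^2r/12)=2\exp(-L^2/12)$. Assume that these bounds hold.

\emph{Step 3.} Reveal all other edges. Count the pairs $(y,\beta)\in S\times C_x$ for which the edge of color $\beta$ at $y$ is open. This is again a sum of independent variables with values in $[0,2]$, and its mean is at most
$$\rho\cdot2r\cdot2\rho d=4\eps r.$$
Hence there are at most $8\eps r$ such pairs, except with probability at most $2\exp(-2\eps r/3)$.

Suppose that $x\in A_\alpha$ and that $y\in S$ lies in no such pair. Then $y\in A_\alpha$, and $y\notin A_\beta$ for every $\beta\in C_x$, so $xy\in E(F_\alpha)$. Thus, if all three steps succeed, then $d_{F_\alpha}(x)\geq(1-10\eps)r$.

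We conclude that $\Pr[\mathcal B_{x,\alpha}]\leq d^{-20}$. This event depends only on the edges with an end in $N_G(x)\cup\{x\}$, and each edge is involved in at most $2(d+1)d$ such events. Lemma~\ref{LLL}, with all sizes equal to $1$, gives an outcome in which every triple is good.
\end{proof}

To prove Lemma~\ref{spread}, we repeatedly halve the set of colors by random interchanges along two-colored paths. Chen, Folz and Shan \cite[Section 2.6]{CFS} use a similar random division of colors.

\begin{proof}[Proof of Lemma~\ref{spread}]
By Vizing's theorem, $J$ has a proper edge coloring with $k=\Delta(J)+1$ colors. By (R1), we have $d-2D-3\leq k\leq d$, and every vertex misses at most $9$ colors in any such coloring. Choose $m=2^s$ with $D\leq m<2D$, and take $\lfloor k/m\rfloor$ disjoint blocks of $m$ colors. Their union $C$ has size at least $k-2D\geq d-5D$.

Identify each block with $\{0,1\}^s$. A \emph{cell of level $i$} consists of all the colors in one block whose first $i$ coordinates take given values. A \emph{test set} is a set of the form $N_R(x)$ or $N_G(x)$. For a test set $T$ and a cell $S$, let $h(T,S)$ be the number of pairs $(u,\alpha)\in T\times S$ such that $u$ misses $\alpha$. Define
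$$b_0(T)=9|T|,\qquad b_{i+1}(T)=\Big(\sqrt{b_i(T)/2}+4\sqrt L\Big)^2.$$
We show by induction on $i\leq s$ that some proper coloring with the same $k$ colors satisfies $h(T,S)\leq b_i(T)$ for all test sets $T$ and all cells $S$ of level $i$. This is clear for $i=0$.

Given such a coloring for some $i<s$, pair each color of $C$ with the color in its block that differs from it only in coordinate $i+1$. For every pair, and every component of the subgraph formed by its two color classes, interchange the two colors independently with probability $1/2$. The coloring remains proper, and $h(T,S)$ does not change for cells $S$ of level $i$.

Fix such a cell $S$ and a test set $T$, and write $b=b_i(T)$. Let $S_0,S_1$ be the two cells of level $i+1$ inside $S$. A vertex that misses both or neither of the colors in a pair makes no contribution to $h(T,S_0)-h(T,S_1)$ through that pair. A vertex that misses exactly one of them is an end of a two-colored path, and an interchange on this path reverses its contribution. Therefore, in the new coloring,
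$$h(T,S_0)-h(T,S_1)=\sum_Pa_P\xi_P,$$
where $P$ ranges over these paths and the $\xi_P$ are independent uniform signs. The coefficients satisfy $|a_P|\leq2$ and $\sum_P|a_P|\leq b$, so $\sum_Pa_P^2\leq2b$. By Lemma~\ref{chernoff}(ii), the difference exceeds $10\sqrt{bL}$ in absolute value with probability at most $2\exp(-25L)\leq d^{-20}$.

This event depends on at most $9d$ signs. Each path has two ends and each vertex lies in at most $2d$ test sets, so each sign is involved in at most $4d$ events. By Lemma~\ref{LLL}, we can avoid all of them. Then, for $j\in\{0,1\}$,
$$h(T,S_j)\leq b/2+5\sqrt{bL}\leq b_{i+1}(T),$$
which completes the induction.

Summing a geometric series gives $\sqrt{b_s(T)}\leq\sqrt{9|T|/m}+14\sqrt L$, and hence
$$b_s(T)\leq18|T|/D+392L.$$
The cells of level $s$ are single colors. For $T=N_R(x)$ we have $|T|\leq2D$, so the bound is at most $400L$. For $T=N_G(x)$ it equals $18/(\eps L^2)+392L$, which is at most $1/\eps$.
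\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R$ and $J$ from Lemma~\ref{reservoir}, and apply Proposition~\ref{existence}. For each $\alpha\in C$, Proposition~\ref{completion} gives a matching $N_\alpha\subseteq M'_\alpha\cup E(F_\alpha)$ such that $A_\alpha\setminus V(N_\alpha)$ is independent in $G$. Put
$$M^*_\alpha=(M_\alpha\setminus M'_\alpha)\cup N_\alpha.$$
The first of these two matchings covers exactly $V\setminus A_\alpha$, and the second lies inside $A_\alpha$. So $M^*_\alpha$ is a matching whose set of uncovered vertices is $A_\alpha\setminus V(N_\alpha)$, and it is therefore maximal in $G$.

We have $M^*_\alpha\subseteq M_\alpha\cup E(F_\alpha)$. The $M_\alpha$ are pairwise disjoint subsets of $E(J)$, and the $E(F_\alpha)$ are pairwise disjoint subsets of $E(R)$. Hence the matchings $M^*_\alpha$ are pairwise edge-disjoint. Their number is $|C|\geq d-5D=d-5d^{6/7}\log^2d$.
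\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item The exponent $6/7$ comes from three requirements. Up to logarithmic factors, we need $\rho^2d\leq\eps$ to separate the reservoirs of different colors, $\eps^2r\geq1$ for concentration, and $\eps\leq p$ for the independent transversal. We see no reason to believe that this is the limit of the method, and it would be interesting to reach an error term that is polylogarithmic in $d$.

\item Conjecture~\ref{conj} itself remains open, even for large $d$. Our proof discards the unused part of the reservoir. An exact result along these lines would have to form the remaining maximal matchings from the leftover edges, with no further reservoir available.

\item In view of \cite{ZSL}, it is natural to ask whether Theorem~\ref{main} remains true when every vertex may be missed by at most one of the matchings. This condition is almost tight for complete graphs of odd order, so the uncovered vertices of different colors would have to be chosen jointly.

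\item We used regularity both to bound the number of colors missed by a vertex and in the counting argument of Proposition~\ref{completion}. Does every graph of minimum degree $\delta$ contain $(1-o(1))\delta$ pairwise edge-disjoint maximal matchings?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABZ} R. Aharoni, E. Berger and R. Ziv, Independent systems of representatives in weighted graphs, \emph{Combinatorica} 27 (2007), 253--267.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Total coloring of multigraphs, arXiv:2612.22204 (2026).

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the $1$-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} 244 (2016).

\bibitem{FJ} A. Ferber and V. Jain, $1$-factorizations of pseudorandom graphs, \emph{Random Structures Algorithms} 57 (2020), 259--278.

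\bibitem{FV} J.-L. Fouquet and J.-M. Vanherpe, On parsimonious edge-colouring of graphs with maximum degree three, \emph{Graphs Combin.} 29 (2013), 475--487.

\bibitem{Haxell} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{Payan} C. Payan, \emph{Sur quelques probl\`emes de couverture et de couplage en combinatoire}, Th\`ese d'\'Etat, Grenoble, 1977.

\bibitem{Vizing} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{ZSL} E. Zhu, R. Su and C. Liu, Packing maximal matchings in regular graphs and the degree-six case of the Total Coloring Conjecture, arXiv:2612.22113 (2026).

\end{thebibliography}

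\end{document}
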